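\documentclass[aps,prd,amsmath,amssymb,onecolumn,nofootinbib,10pt]{revtex4-2}
\usepackage{bm}
\newcommand{\ve}{\varepsilon}
\newcommand{\ein}{\varepsilon_{\rm in}}

\begin{document}

\title{Time to merger after the dynamical capture of two nonspinning black holes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In a dynamical capture, a first burst of gravitational waves binds two black holes, which merge a time $\Delta t$ later. Recent simulations were fitted with a simple pole of $\Delta t$ in the incidence angle, and the pole was used to locate the capture threshold. In this article we derive $\Delta t$ from the post-Newtonian (PN) equations of motion, continued through infinite separation. For a first encounter of any strength, assuming that the strong-field stages depend smoothly on their initial data, we show that a simple pole is impossible. The generic exponent is $3/2$, and both divergent terms are fixed by data on the scattering side of the threshold. For slow encounters of any mass ratio, we obtain the threshold and the time to merger through 3PN order, with no fitted parameters and with a relative error that stays uniformly small up to the threshold. The leading term is Page's Hurwitz zeta formula. The corrections include second-order radiation reaction and a series at quarter-integer PN orders.
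\end{abstract}
\maketitle

\section{Introduction}

Two unbound black holes (BHs) form a binary if their first encounter radiates more than their initial kinetic energy. Such dynamical captures (DCs) are a source of eccentric mergers in dense clusters~\cite{QS,OKL}, and the threshold between capture and scattering has been studied in numerical relativity (NR)~\cite{Bae,Albanesi}. Rodr\'iguez-Monteverde, Jaraba and Garc\'ia-Bellido~\cite{RJG} measured the interval between the first emission and the merger as a function of the incidence angle $\theta$, for six initial momenta $p$. They described it by
\begin{equation}
\Delta t/M=\frac{A}{1-\theta/\theta_0}+B,
\label{eq:pole}
\end{equation}
with three fitted parameters for each momentum, and identified $\theta_0$ with the threshold.

The closest analytical result is due to Page~\cite{Page}. He noted that Peters' orbit-averaged time~\cite{Peters} fails for captured binaries, and summed the Kepler periods between quadrupole bursts instead. In our notation he found
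\begin{equation}
\Delta t/M\simeq 2\pi\left(\frac{3j^7}{340\pi\nu}\right)^{3/2}\zeta\!\left(\tfrac32,\,1-(b/b_c)^7\right),
\label{eq:Page}
\end{equation}
where $\zeta$ is the Hurwitz zeta function, $b$ is the impact parameter and $b_c$ is its threshold value. This is a leading-order, weak-field formula. PN corrections have been studied for the orbit-averaged time~\cite{TW} and for recursions that step from one burst to the next~\cite{LYburst}, and nonaveraged equations have been integrated numerically~\cite{Fumagalli}. The energy radiated on a parabolic orbit is known through 3PN order~\cite{CDG,Cho}. We know of no formula for the time from capture to merger that includes PN corrections, and of no derivation with a controlled error.

Here we obtain two results. The first replaces Eq.~\eqref{eq:pole} in the strong-field regime where it was proposed. Its leading exponent is Kepler's, as is familiar for near-parabolic excursions in celestial mechanics~\cite{Moser}. What we add is the full form of the singularity in the presence of radiation reaction, and its relation to scattering data. The second result, Eq.~\eqref{eq:main}, extends Eq.~\eqref{eq:Page} by three PN orders and reduces its relative error from $O(j^{-2})$ to $O(j^{-13/2})$. Both results are proved for PN equations that are local in time. Tails are then added by the usual flux-balance argument.

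Section~\ref{sec:prelim} sets up the equations and treats one excursion and one passage. Section~\ref{sec:strong} deals with the neighborhood of the threshold, Sec.~\ref{sec:slow} with slow encounters, and Sec.~\ref{sec:concl} gives our conclusions.

We use $G=c=1$, and we set the total mass $M=1$ where it is not displayed. The symmetric mass ratio is $\nu$. The reduced energy and angular momentum are $\ve=(E-M)/(\nu M)$ and $j=J/(\nu M^2)$. All error estimates are at fixed $\nu$.

\section{Preliminary framework}
\label{sec:prelim}

\subsection{Equations of motion}
\label{sec:eom}

The relative acceleration has the form~\cite{Blanchet}
\begin{equation}
\dot{\bm v}=-\frac{1}{r^2}\left[(1+\mathcal A)\,\bm n+\mathcal B\,\bm v\right].
\label{eq:eom}
\end{equation}
Let $u=1/r$, $w=\dot r$ and $h=r^2\dot\phi$, so that $v^2=w^2+h^2u^2$. We take $\mathcal A$ and $\mathcal B$ to be convergent power series in $u$, $w$ and $v^2$. If $w$ has weight one and $u$, $v^2$ have weight two, a $k$PN term has weight $2k$ in $\mathcal A$ and $2k-1$ in $\mathcal B$.

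The terms with integer $k\ge1$ are conservative. We take them to conserve $\ve=v^2/2-u+\dots$ and $j=h(1+\dots)$ exactly, as they do when derived from a PN Hamiltonian. The terms with half-integer $k\ge5/2$ are dissipative. We call this \emph{local PN dynamics}. General relativity has this form through 3.5PN order in the acceleration, and tails are discussed in Sec.~\ref{sec:3PN}.

As in the method of osculating orbits~\cite{LW,TW}, we use $\phi$ as the independent variable:
\begin{equation}
\frac{du}{d\phi}=-\frac wh,\qquad
\frac{dw}{d\phi}=hu-\frac{1+\mathcal A+\mathcal Bw}{h},\qquad
\frac{dh}{d\phi}=-\mathcal B,\qquad
dt=\frac{d\phi}{hu^2}.
\label{eq:phi}
\end{equation}
The first three equations are analytic at $u=0$, so their solutions continue to $u<0$. Only the integral for $t$ is singular.

We call a minimum $u_a$ of $u$ an apastron, even if $u_a\le0$. Near $u=w=0$ we have $dw/d\phi\simeq-1/h$, so the apastron is nondegenerate and depends analytically on the initial data. There $\ve=-u_a[1+O(u_a)]$, and $(\ve,j)$ serve as coordinates on the set of apastra. The BHs are captured exactly when $\ve<0$ at the first apastron after the encounter.

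To estimate the effect of dissipation near an apastron, put $\ell=|u_a|^{1/2}$ and rescale $(u,w,\phi)=(\ell^2\hat u,\ell\hat w,\ell\hat\phi)$. The system is regular at $\ell=0$, and a $k$PN term becomes a perturbation of size $O(\ell^{2k})$. Dissipation is thus a relative $O(\ell^5)$ effect. In particular, between a crossing of $u=0$ and the neighboring apastron with $u_a<0$,
\begin{equation}
\Delta\ve=O(\ve^{7/2}),\qquad \Delta j/j=O(\ve^{5/2}).
\label{eq:virtual}
\end{equation}

\subsection{Duration of one excursion}

Consider an arc through one apastron, whose end points have $u>0$ and depend analytically on the apastron values $(\ve,j)$. We show that for small $\ve<0$ its duration is
\begin{equation}
P=\frac{2\pi\,a(\ve,j)}{(-2\ve)^{3/2}}+P_{\rm reg}(\ve,j),
\label{eq:P}
\end{equation}
where $a$ and $P_{\rm reg}$ are analytic at $\ve=0$, and
\begin{equation}
a=1-\frac{15-\nu}{4}\,\ve-\frac{3}{32}(35+30\nu+3\nu^2)\,\ve^2+O(\ve^3).
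\label{eq:a}
\end{equation}

The minimum is nondegenerate, so near it there is an analytic coordinate $q$ with $u=u_a+q^2$. Then $dt=D\,dq/u^2$, where $D=-2q/w$ is analytic. For a small fixed $q_0$, the part of the arc outside $|q|\le q_0$ contributes an analytic function.

On $|q|\le q_0$ only the even part of $D$ contributes. It is an analytic function of $q^2$, and hence of $u$. Write it as $D_0+D_1u+u^2D_2(u)$, with coefficients analytic in $(\ve,j)$. The last term gives an analytic integral. In the first two we extend the range to the real line, which again changes the result by an analytic function. What remains is
\begin{equation}
\int_{-\infty}^{\infty}\left[\frac{D_0}{(u_a+q^2)^2}+\frac{D_1}{u_a+q^2}\right]dq
=\frac{\pi D_0}{2u_a^{3/2}}+\frac{\pi D_1}{u_a^{1/2}}.
\label{eq:sing}
\end{equation}
This proves Eq.~\eqref{eq:P}.

Without dissipation, $w^2=A_0(\ve)+2A_1(\ve)u+O(u^2)$ and $D=2[(u-u_a)/w^2]^{1/2}$, so Eq.~\eqref{eq:sing} equals $2\pi A_1(-A_0)^{-3/2}$. This is the singular part of the conservative radial period. Its 2PN expansion, due to Damour and Sch\"afer~\cite{DS}, is Eq.~\eqref{eq:a}.

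By the rescaling above, dissipation changes $D$ by a relative $O(\ell^5)$ on the complex disk $|q|\le2\ell$, which contains the zeros of $u$. By Cauchy's estimate it changes $a$ by $O(|\ve|^{5/2})$. This change is analytic in $\ve$, so it is $O(\ve^3)$, and Eq.~\eqref{eq:a} still holds.

\subsection{Effect of one passage}
\label{sec:map}

Now let $j$ be large, and define $y=-2\ve j^2$, which equals $1-e^2$ on a Kepler orbit. Rescale the variables to $(j^2u,\,jw,\,h/j)$, using the value of $j$ at the start of a cycle. Equations~\eqref{eq:phi} become a harmonic oscillator with perturbations analytic in $1/j$. The conservative ones are $O(j^{-2})$ and the dissipative ones are $O(j^{-5})$.

For $|y|\le3/4$, the map $\Phi$ from one apastron to the next is therefore analytic in $(y,1/j)$, on both sides of $y=0$. The proof of Eq.~\eqref{eq:P} also applies in these variables. For the time between successive periastra, $a$ and $P_{\rm reg}/j^3$ are analytic in $(y,1/j)$ near $y=0$, and $a=1+O(y/j^2)$.

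Multiply the dissipative terms by a parameter $\kappa$. In the coordinates $Z=(y,\ln j)$,
\begin{equation}
\Phi_\kappa(Z)=Z+\kappa X+\kappa^2X_2+O(\kappa^3j^{-15}),\qquad X=O(j^{-5}).
\end{equation}
Equations~\eqref{eq:phi} are invariant under $(\phi,w,\kappa)\to(-\phi,-w,-\kappa)$, which fixes every apastron. Hence $\Phi_{-\kappa}\circ\Phi_\kappa$ is the identity, and its $\kappa^2$ term gives $X_2=\frac12(X\cdot\nabla)X$. It follows that
\begin{equation}
\Phi=\exp X+O(j^{-15}),
\label{eq:flow}
\end{equation}
where $\exp X$ is the unit-time flow of $X$. This is the standard argument for symmetric integrators~\cite{HLW}. Time reversal is used in a similar way for the scattering angle in Ref.~\cite{BD}.

We write the flow of $X$ as
\begin{equation}
\frac{d\ve}{ds}=-f(\ve,j),\qquad \frac{dj}{ds}=-g(\ve,j).
\label{eq:fg}
\end{equation}
For $y>0$, $f$ and $g$ are the losses over one period of the conservative orbit. For $y\le0$ they are the analytic continuations of these losses. At leading order~\cite{Peters},
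\begin{equation}
f=\frac{2\pi\nu}{15j^7}\left(425-366y+37y^2\right),\qquad
g=\frac{8\pi\nu}{5j^4}\left(15-7y\right).
\label{eq:Peters}
\end{equation}
Define $\bar f(j)=f(0,j)$ and $\sigma=\pi\nu/j^5$. At $\ve=0$, up to errors $O(j^{-7})$,
\begin{equation}
\partial_\ve f=\tfrac{488}{5}\sigma,\qquad \frac gj=24\sigma,\qquad
\frac12\frac{d\ln f}{ds}=\frac12\left(\frac{7g}{j}-\partial_\ve f\right)=\tfrac{176}{5}\sigma .
\label{eq:rates}
\end{equation}

\section{Time interval near the threshold}
\label{sec:strong}

\subsection{General behavior}

Fix the initial momentum, which may be relativistic. Let $\theta_c$ be the angle at which the BHs escape with zero final velocity, with captures for $\theta<\theta_c$, and put $\delta=1-\theta/\theta_c$. We make two assumptions for small $|\delta|$.
\begin{enumerate}
\item[(i)] After the first emission the BHs recede to a large fixed separation $r_m$, beyond which local PN dynamics holds. Their masses, their state at $r_m$ and the time taken to reach it are smooth functions of $\theta$.
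\item[(ii)] If they return to $r_m$, the time until the next emission is a smooth function of their masses and state, up to and including the marginally bound state.
\end{enumerate}
Both assumptions express smooth dependence on initial data over a finite time, and neither requires the encounter to be weak. In the simulations of Ref.~\cite{RJG} the next emission is the merger. Below, $M$ and $\nu$ refer to the masses \emph{after} the first encounter, so they include its horizon absorption.

\medskip\noindent\textbf{Result 1.} \emph{There are functions $\ve(\theta)$ and $C(\theta)$, smooth across $\theta_c$, such that the interval between the two emissions and the final energy $\ve_\infty$ of the scattered pair are}
\begin{equation}
\Delta t=\frac{2\pi M\,a}{(-2\ve)^{3/2}}+C\quad(\theta<\theta_c),\qquad
\ve_\infty=\ve+O(\ve^{7/2})\quad(\text{scattering}),
\label{eq:R1}
\end{equation}
\emph{with $a$ given by Eq.~\eqref{eq:a}. The product $\delta^{3/2}\Delta t$ is bounded away from zero, so Eq.~\eqref{eq:pole} cannot hold as $\theta\to\theta_c$.}

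\emph{Write $\ve=-k_1\delta-k_2\delta^2+\dots$ and $M=M_c(1+k_0\delta+\dots)$. In the generic case $k_1\ne0$,}
\begin{equation}
\Delta t=\frac{2\pi M_c}{(2k_1\delta)^{3/2}}
\left[1+\left(k_0-\frac{3k_2}{2k_1}+\frac{15-\nu}{4}\,k_1\right)\delta\right]+C(\theta_c)+O(\delta^{1/2}).
\label{eq:expansion}
\end{equation}

To prove this, note that the threshold orbit goes from $r_m$ to $u=w=0$ in a finite angle, since $dw/d\phi\simeq-1/h$ there. By (i) and the implicit function theorem, the apastron values $\ve(\theta)$ and $j(\theta)$ are smooth across $\theta_c$. So is the state at which the continued solution returns to $r_m$.

We apply Eq.~\eqref{eq:P} to the arc $r>r_m$ and add the two smooth times from (i) and (ii). This gives the first relation in Eq.~\eqref{eq:R1}. The second is Eq.~\eqref{eq:virtual}. Smoothness gives $|\ve|\le{\rm const}\times\delta$, which is the lower bound, and Taylor expansion gives Eq.~\eqref{eq:expansion}.

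The expansion has no $\delta^{-1}$ term and no logarithm. The constants $M_c$, $k_0$, $k_1$ and $k_2$ can all be measured in scattering runs, so the divergent part of $\Delta t$ has no free parameter. In particular, if $v_\infty$ is the final relative velocity and $k_1\neq0$,
\begin{equation}
\lim_{\vartheta\to0^+}\Delta t(\theta_c-\vartheta)\;v_\infty^3(\theta_c+\vartheta)=2\pi M_c .
\label{eq:mirror}
\end{equation}
The aligned spins induced by the encounter~\cite{RJG} do not alter these conclusions. Their couplings are analytic at $u=0$ and enter $w^2$ at order $u^2$ or higher, so they leave $A_0$ and $A_1$ unchanged.

\subsection{Consequences for the fitted threshold angle}

A simple pole can approximate Eq.~\eqref{eq:expansion} over a finite range of angles, but the position of the pole is then biased. Suppose that $\Delta t=K(\theta_c-\theta)^{-3/2}+C$ with constants $K>0$ and $C$, and interpolate it by Eq.~\eqref{eq:pole} at $\theta_1<\theta_2<\theta_3$. The pole is fixed by
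\begin{equation}
\frac{\Delta t_3-\Delta t_2}{\Delta t_2-\Delta t_1}
=\frac{\theta_3-\theta_2}{\theta_2-\theta_1}\;\frac{\theta_0-\theta_1}{\theta_0-\theta_3}.
\end{equation}
The function $(\theta_c-\theta)^{-3/2}$ is strictly convex in $(\theta_c-\theta)^{-1}$. The left side therefore exceeds the value that the right side takes at $\theta_0=\theta_c$. Since the right side decreases with $\theta_0$, we get $\theta_0<\theta_c$.

For three points close to one angle $\theta$, matching the ratio of second to first derivatives gives $\theta_c-\theta_0=(\theta_0-\theta)/4$. At the largest capture angles listed in Ref.~\cite{RJG}, this is $0.012^\circ$ for $p/M=0.095$ and $0.0007^\circ$ for $p/M=0.49$. The quoted errors are $0.001^\circ$ and $0.00004^\circ$. These numbers only indicate the scale of the bias. Corrected angles require a fit of Eq.~\eqref{eq:R1} to the individual runs, which are not public.

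\section{Time interval for slow encounters}
\label{sec:slow}

\subsection{Threshold and time to merger}

Let the BHs arrive from infinity with a small energy $\ein>0$ and angular momentum $j$. We consider the near-parabolic range $j_*\le j\le(4\ein)^{-1/2}$, where $j_*$ is a large constant. A captured binary now makes many passages. We measure $\Delta t$ from the first periastron until the angular momentum has fallen to a fixed value, at which the PN description ends. The remaining strong-field stage lasts a time $O(1)$, which is far below our error.

Let $\tau=\int P\,ds$ be the time to merger along the flow~\eqref{eq:fg}. On the flow line that crosses $\ve=0$ at $s=0$ with angular momentum $j$, Eq.~\eqref{eq:P} gives
\begin{equation}
\tau={\rm const}\times s^{-1/2}+T(j)+O(s^{1/2}).
\label{eq:Tdef}
\end{equation}
This defines $T(j)=O(j^8)$, the finite part of the orbit-averaged time.

\medskip\noindent\textbf{Result 2.} \emph{In local PN dynamics there is a unique $j_c$ in this range such that the BHs are captured exactly when $j<j_c$. It satisfies}
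\begin{equation}
\ein=\bar f(j_c)\left[1+\frac{664\pi\nu}{5j_c^5}+O(j_c^{-7})\right].
\label{eq:threshold}
\end{equation}
\emph{Let $\beta=j/j_c=b/b_c$, $\sigma=\pi\nu/j^5$ and}
\begin{equation}
x=1-\frac{\bar f(j_c)}{\bar f(j)}-\frac{664}{5}\,\sigma\beta^{12}(1-\beta^2).
\label{eq:x}
\end{equation}
\emph{Then, with a relative error $O(j^{-13/2})$ that is uniform in $0<\beta<1$,}
\begin{equation}
\boxed{\;\frac{\Delta t}{M}=\frac{2\pi}{[2\bar f(j)]^{3/2}}
\left[(1-252\,\sigma\beta^7)\,\zeta\!\left(\tfrac32,x\right)-\frac{264}{5}\,\sigma\,\zeta\!\left(\tfrac12,x\right)\right]+T(j).\;}
\label{eq:main}
\end{equation}

Here $j_c$ is the exact threshold, as it must be for the error to be uniform. For BHs released at a large separation, $\beta=\sin\theta/\sin\theta_c$. The next three subsections prove this result, and Sec.~\ref{sec:3PN} gives $\bar f$ and $T$ explicitly.

\subsection{Analysis of the first passage}

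Let $\ve_1$ be the energy at the first apastron, and put $W=j\sqrt{2\ein}$. By Sec.~\ref{sec:map}, $j^7(\ein-\ve_1)$ is a bounded analytic function of $(W,1/j)$. Capture therefore requires $\ein=O(j^{-7})$, that is $W^2=O(j^{-5})$, and we restrict to this region.

Continue the incoming orbit backward to its apastron with $u_a<0$. Equations~\eqref{eq:virtual}, \eqref{eq:flow} and \eqref{eq:rates} give
\begin{equation}
\ve_1=\ein\left(1-\tfrac{488}{5}\sigma\right)-\bar f(j)\left(1+\tfrac{176}{5}\sigma\right)+\rho,
\qquad \rho=j^{-7}\,O\!\left(j^{-7}+W^2j^{-2}+W^4\right).
\label{eq:e1}
\end{equation}
The remainder is a convergent power series in $W$ and $1/j$. At fixed $\ein$, the operator $j\partial_j$ multiplies each of its monomials by a constant. Thus $\rho=O(j^{-14})$ and $\partial_j\rho=O(j^{-15})$.

It follows that $\partial_j\ve_1=(7\bar f/j)[1+O(j^{-2})]>0$. Moreover, $\ve_1<0$ at $j_*$ for small $\ein$, and $\ve_1>0$ once $\ein j^7$ is large. So there is exactly one zero $j_c$, and setting $\ve_1=0$ gives Eq.~\eqref{eq:threshold}.

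Let $\xi=1-\bar f(j_c)/\bar f(j)$. It satisfies $\xi=(1-\beta^7)[1+O(j^{-2})]$. We subtract from Eq.~\eqref{eq:e1} the same equation at $j_c$. The remainders differ by $O(j^{-14}-j_c^{-14})=O(j^{-7})\bar f\xi$, so
\begin{equation}
-\ve_1=\bar f(j)\left[\xi\left(1+\tfrac{176}{5}\sigma\right)+\tfrac{664}{5}\sigma(1-\xi)(1-\beta^5)\right]\left[1+O(j^{-7})\right].
\label{eq:e1rel}
\end{equation}
The error is now relative, and remains small as $\beta\to1$.

Let $Z(s)$ be the flow line through the first apastron, with $\ve=0$ at $s=0$. Let $j_0$ be its angular momentum at $s=0$, and let $s_1$ be the parameter of the first apastron. By Eq.~\eqref{eq:rates}, for $s=O(1)$,
\begin{equation}
-\ve(s)=\bar f(j_0)\,s\left[1+\tfrac{176}{5}\sigma s+O(j^{-7}s)\right],\qquad
j_0=j\left[1-24\sigma(1-s_1)+O(j^{-7})\right].
\label{eq:line}
\end{equation}
Hence
\begin{equation}
\bar f(j_0)=\bar f(j)\left[1+168\,\sigma(1-s_1)+O(j^{-7})\right].
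\label{eq:f0}
\end{equation}
Solving $\ve(s_1)=\ve_1$, we find
\begin{equation}
s_1=\left[\xi+\tfrac{664}{5}\sigma(1-\xi)(1-\xi-\beta^5)\right]\left[1+O(j^{-7})\right]=x\left[1+O(j^{-7})\right].
\label{eq:s1}
\end{equation}

\subsection{Analysis of the repeated bursts}

Put $\eta=j^{-5}$. Equation~\eqref{eq:Peters} gives $dy/ds\simeq(4\pi\nu/15j^5)(1-y)(425-121y)$. The flow therefore reaches $y\simeq1/2$ after $N=O(1/\eta)$ cycles. Up to that point the angular momentum changes by a bounded factor, and $y(s)$ is bounded above and below by positive multiples of $\eta s$.

The maps $\Phi$ and $\exp X$ differ by $O(\eta^3)$ and have Lipschitz constants $1+O(\eta)$. For $n\le N$, apastron number $n+1$ thus differs from $Z(s_1+n)$ by $O(n\eta^3)$. This difference vanishes for $n=0$, and otherwise it is a relative error $O(\eta^2)$ in $y$. By Eq.~\eqref{eq:P}, the first $N$ cycles last
\begin{equation}
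t_N=\left[1+O(\eta^2)\right]\sum_{n=0}^{N-1}P(s_1+n),
\label{eq:sum}
\end{equation}
where $P(s)$ is evaluated at $Z(s)$.

By Eqs.~\eqref{eq:P} and \eqref{eq:line},
\begin{equation}
P(s)=P_0\left(s^{-3/2}-\lambda s^{-1/2}\right)+j^3R(\eta s),\qquad
P_0=\frac{2\pi}{[2\bar f(j_0)]^{3/2}},\qquad \lambda=\tfrac{264}{5}\sigma+O(j^{-7}).
\end{equation}
Near zero, $R$ is an analytic function plus $(\eta s)^{1/2}$ times an analytic function, and elsewhere it is smooth. Its size and total variation are thus bounded uniformly in $j$. Its sum over $n$ then differs from $\int_0^{s_1+N}R(\eta s)\,ds$ by $O(1)$.

For the two singular terms we use
\begin{equation}
\sum_{n=0}^{N-1}(s_1+n)^{-\alpha}=\zeta(\alpha,s_1)+\frac{(s_1+N)^{1-\alpha}}{1-\alpha}+O(N^{-\alpha}),\qquad \alpha=\tfrac32,\ \tfrac12 .
\end{equation}
The second term on the right is the finite part (FP) of $\int_0^{s_1+N}s^{-\alpha}ds$. Since $P_0=O(j^3\eta^{-3/2})$, each error term contributes $O(j^3)$. Therefore
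\begin{equation}
\sum_{n=0}^{N-1}P(s_1+n)=P_0\left[\zeta\!\left(\tfrac32,s_1\right)-\lambda\,\zeta\!\left(\tfrac12,s_1\right)\right]
+{\rm FP}\!\int_0^{s_1+N}\!P\,ds+O(j^3).
\label{eq:summed}
\end{equation}

\subsection{Analysis of the late inspiral}

The rest of the evolution stays in $y>1/4$, because $y$ increases at every passage while it is below $3/4$. In this region the conservative motion is periodic, with a period $O(j^3)$, and is smooth down to the circular orbits. Ordinary averaging then applies. In this paragraph and the next, $j$ is the running angular momentum.

Let $\hat\tau$ be the PN expansion of $\tau$ with the terms of relative order $j^{-4}$ dropped. It is constructed in Appendix~\ref{app:T} and is smooth at the circular orbits. Along the true motion $d\hat\tau/dt=O(1)$, and its orbit average is $-1+O(j^{-4})$. The oscillating part is the derivative, along the conservative motion, of a smooth function $\chi=O(j^3)$. Dissipation changes $\chi$ at a rate $O(j^{-5})$. Since $\hat\tau-\chi$ is comparable to $j^8$,
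\begin{equation}
\frac{d}{dt}(\hat\tau-\chi)=-1+O\!\left((\hat\tau-\chi)^{-1/2}\right).
\end{equation}
Integrating, the remaining time is $\tau(Z(s_1+N))+O(j^4)$.

By Eq.~\eqref{eq:Tdef}, this time and the finite part in Eq.~\eqref{eq:summed} add up to $T(j_0)+O(j^4)=T(j)+O(j^4)$. We insert Eqs.~\eqref{eq:f0} and \eqref{eq:s1} in the other terms, which costs a relative error $O(j^{-7})$. Since $\Delta t$ is at least of order $j^{21/2}$, the error $O(j^4)$ is of relative order $j^{-13/2}$. This proves Eq.~\eqref{eq:main}.

\subsection{Tails and the 3PN coefficients}
\label{sec:3PN}

Tails make the force depend on the past, so they lie outside Sec.~\ref{sec:eom}. We include them in the standard way, by identifying $f$ and $g$ with the full radiated losses per period~\cite{Blanchet}. This step rests on flux balance and on the following order estimates. It is not a theorem about Einstein's equations.

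The leading tail acceleration is proportional to $r\int_0^\infty I^{(7)}(t-t')\ln t'\,dt'$, where $I$ is the quadrupole moment~\cite{TW}. Since $\ddot I$ is bounded, integration by parts shows that the history older than a time $t_*$ contributes $O(r/t_*^4)$.

At large separation we may take $t_*\sim r^{3/2}$, and the more recent history contributes less. The tail is then $O(u^3)$ times the Newtonian force. It affects Eq.~\eqref{eq:expansion} only at order $\delta^{3/2}$, up to logarithms.

During the first passages of a slow capture we may take $t_*\sim j^{21/2}$, so the previous passages have a negligible effect. Later the motion is nearly periodic. In both cases the loss is that of the periodic orbit with the same $(\ve,j)$. Its high-eccentricity expansion begins with integer powers of $y$~\cite{LYtail}, which is the regularity used above. Horizon absorption enters $f$ only at relative 4PN order~\cite{PS}.

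The parabolic loss through 3PN order is Eq.~(37) of Ref.~\cite{Cho}:
\begin{align}
\bar f(j)=\frac{\pi\nu}{j^7}\bigg\{&\frac{170}{3}
+\frac1{j^2}\left(\frac{13447}{20}-\frac{1127\nu}{3}\right)
+\frac{169984}{45\sqrt3\,j^3}
+\frac1{j^4}\left(\frac{5839651}{1008}-\frac{258051\nu}{40}+\frac{5481\nu^2}{4}\right)\nonumber\\
&+\frac1{j^5}\left[27720\,{\rm Cl}_2\!\left(\frac\pi3\right)-\frac{29317552}{525\sqrt3}+\frac{7949344\pi}{1215}+5544\pi\ln3-\frac{3092480\nu}{63\sqrt3}\right]\nonumber\\
&+\frac1{j^6}\bigg[\frac{161249}{15}\ln(2\sqrt3\,j)+\frac{10549\pi^2}{3}+\frac{16880186749}{241920}\nonumber\\
&\qquad+\left(\frac{208813\pi^2}{160}-\frac{3972009943}{30240}\right)\nu
+\frac{1157409\nu^2}{32}-\frac{29645\nu^3}{8}\bigg]+O(j^{-7})\bigg\},
\label{eq:fbar}
\end{align}
where ${\rm Cl}_2$ is the Clausen function. In Appendix~\ref{app:T} we find
\begin{equation}
T(j)=\frac1\nu\left[-0.05137\,j^8+(0.7266-0.3736\,\nu)\,j^6+2.17\,j^5+O(j^4)\right].
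\label{eq:T}
\end{equation}
The decimals are rounded values of the exact coefficients in Eq.~\eqref{eq:Texact}. Relative to the leading term of $\Delta t$, the three terms are of 1.25PN, 2.25PN and 2.75PN order. Equations~\eqref{eq:threshold}--\eqref{eq:main}, \eqref{eq:fbar} and \eqref{eq:T} give the threshold and the time to merger through 3PN order. Keeping only the leading terms returns Eq.~\eqref{eq:Page}.

The corrections are sizable. For equal masses, $j=10$ and $\ein\to0$, Eq.~\eqref{eq:Page} gives $6.18\times10^8M$, while Eq.~\eqref{eq:main} gives $4.81\times10^8M$.

Equation~\eqref{eq:threshold} also shows that the parabolic approximation $\ein=\bar f(j_c)$, used in Refs.~\cite{QS,Bae}, is exact through 2PN order and fails at 2.5PN order. Using the loss on the initial hyperbola~\cite{Hansen} accounts for $488/5$ of the coefficient $664/5$. The remaining $176/5$ is second-order radiation reaction. For equal masses with a relative velocity of $1000$~km/s, the threshold moves from the leading-order value $j_c=9.69$ to $9.89$, and the capture cross section grows by $4.3\%$.

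\section{Conclusions}
\label{sec:concl}

Continuing the equations of motion through infinite separation makes the capture threshold a regular point of the dynamics, and confines the divergence of $\Delta t$ to one elementary integral. Under smooth dependence of the strong-field stages on their data, the simple pole of Eq.~\eqref{eq:pole} must be replaced by Eq.~\eqref{eq:R1}. For slow encounters the same method gives the time to merger through 3PN order, Eq.~\eqref{eq:main}, uniformly up to the threshold.

The simulations of Ref.~\cite{RJG} are too relativistic for Eq.~\eqref{eq:main}. In their regime we have determined the form of the divergence, but the function $\ve(\theta)$ must still come from NR or from a calibrated model. We have not compared either result with new simulations. Equation~\eqref{eq:mirror} offers a direct test, since it needs only a few runs on each side of the threshold.

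\appendix

\section{Finite part of the orbit-averaged time}
\label{app:T}

The 1PN losses~\cite{BS,JS,Arun}, written in terms of $(y,j)$, add $\mathcal F/j^2$ and $\mathcal G/j^2$ to the two polynomials in Eq.~\eqref{eq:Peters}, where
\begin{align}
\mathcal F&=\tfrac{40341}{8}-\tfrac{5635}{2}\nu-\left(\tfrac{33885}{8}-3975\nu\right)y
+\left(\tfrac{46617}{56}-1308\nu\right)y^2-\left(\tfrac{2393}{56}-\tfrac{111}{2}\nu\right)y^3,\\
\mathcal G&=\tfrac{1795}{16}-\tfrac{1175}{12}\nu-\left(\tfrac{535}{8}-\tfrac{187}{2}\nu\right)y
+\left(\tfrac{4283}{336}-\tfrac{71}{6}\nu\right)y^2 .
\end{align}
At $y=0$ these agree with the parabolic values of Ref.~\cite{CDG}.

Define $z$ by $y=(1-z)[1+(9+\nu)/(4j^2)]$, so that parabolic orbits have $z=1$ and circular ones have $z=0$. Let $L=304+121z$ and $\Gamma=8+7z$. Up to relative order $j^{-4}$, with sums over $k=2,3$,
\begin{equation}
\frac{dz}{ds}=-\frac{4\pi\nu z}{15j^5}\Big(L+\sum_k\frac{\omega_k}{j^k}\Big),\quad
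\frac{d\ln j}{ds}=-\frac{8\pi\nu}{5j^5}\Big(\Gamma+\sum_k\frac{\Gamma_k}{j^k}\Big),\quad
P=\frac{2\pi j^3}{(1-z)^{3/2}}\Big(1+\sum_k\frac{Q_k}{j^k}\Big).
\label{eq:zflow}
\end{equation}
The 1PN coefficients are
\begin{align}
\omega_2&=\tfrac{16671}{7}-940\nu+\left(\tfrac{42255}{28}-\tfrac{7145}{4}\nu\right)z+\left(\tfrac{10959}{56}-\tfrac{395}{2}\nu\right)z^2,\\
\Gamma_2&=\tfrac{1777}{42}-18\nu+\left(\tfrac{4799}{84}-\tfrac{817}{12}\nu\right)z+\left(\tfrac{4283}{336}-\tfrac{71}{6}\nu\right)z^2,\\
Q_2&=-\tfrac12(3+\nu)-\tfrac18(15-\nu)z .
\end{align}
The overall factor $z$ in $dz/ds$ is a check on these inputs, since it says that circular orbits stay circular.

For the tail, $Q_3=0$. Let $\varphi$ and $\tilde\varphi$ be the enhancement functions of the energy and angular momentum fluxes~\cite{Arun}, evaluated at $e^2=z$. Then
\begin{align}
\omega_3&=\frac{384\pi}{z}\left[(1-z)^5\varphi-(1-z)^{9/2}\tilde\varphi\right]
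=\pi\left(1970+\tfrac{5969}{2}z+\tfrac{24217}{96}z^2+\tfrac{623}{2304}z^3+\dots\right),\\
\Gamma_3&=32\pi(1-z)^{7/2}\tilde\varphi=\pi\left(32+97z+\tfrac{49}{4}z^2-\tfrac{49}{576}z^3+\dots\right).
\end{align}
The displayed terms are those of Eq.~(2.18) of Ref.~\cite{TW}. At $z=1$ they reproduce the exact $j^{-3}$ term of Eq.~\eqref{eq:fbar} to about one part in $10^4$.

The flow line that starts from $j_0$ at $z=1$ is
\begin{equation}
j=j_0\,m(z)\Big[1+\sum_k j_0^{-k}\rho_k(z)\Big],\qquad m=z^{3/19}\left(\frac{L}{425}\right)^{435/2299},
\label{eq:jz}
\end{equation}
where $m$ is Peters' solution, $\rho_k(1)=0$, and $d\rho_k/dz=6m^{-k}(\Gamma_kL-\Gamma\omega_k)/(zL^2)$. This is solved by $\rho_k=m^{-k}S_k/L-S_k(1)/425$, where $S_k$ is the power series solution of
\begin{equation}
zL\,\frac{dS_k}{dz}-(121z+6k\Gamma)\,S_k=6\,(\Gamma_kL-\Gamma\omega_k).
\end{equation}
If $S_k=\sum_nS_{k,n}z^n$, the coefficient of $z^n$ on the left is $(304n-48k)S_{k,n}+[121(n-2)-42k]S_{k,n-1}$. This determines the series recursively.

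We insert Eq.~\eqref{eq:jz} in $\int P\,ds$. Integrating from the circular limit to a given $z<1$ and eliminating $j_0$ gives $\hat\tau$. Its coefficients have the form $z^{-\gamma}\int_0^z z'^{\,\gamma-1}(\text{analytic})\,dz'$ with $\gamma>0$, times analytic factors, so they are analytic at $z=0$. The omitted terms are $O(j^4)$, because $\int_0 m^4dz/z$ converges.

Integrating up to $z=1$ gives $T$. The finite part may be taken in $1-z$ instead of $s$, because the divergence is a half-integer power. With
\begin{equation}
\mathcal I_k[H]={\rm FP}\!\int_0^1\frac{m^{8-k}\,H\,dz}{zL^2(1-z)^{3/2}},
\end{equation}
the result is
\begin{equation}
T(j)=\frac{15}{2\nu}\bigg\{j^8\,\mathcal I_0[L]+\sum_{k=2,3}j^{8-k}
\Big(\mathcal I_k[8S_k-\omega_k+LQ_k]-\frac{8S_k(1)}{425}\,\mathcal I_0[L]\Big)\bigg\}+O(j^4).
\label{eq:Texact}
\end{equation}
The first term is the constant in the expansion of Peters' integral about $e=1$. An approximation to it appears in Ref.~\cite{TW}.

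The integrals follow from Euler's representation of the hypergeometric function. With $\gamma_k=3(8-k)/19$ and ${\rm B}$ the beta function,
\begin{equation}
\mathcal I_k[z^n]=\frac{{\rm B}\!\left(-\frac12,\,n+\gamma_k\right)}{425^2}\;
{}_2F_1\!\left(2-\tfrac{145}{121}\gamma_k,\,-\tfrac12;\,n+\gamma_k-\tfrac12;\,\tfrac{121}{425}\right).
\end{equation}
The series converge rapidly, and summing their first terms gives $\mathcal I_0[L]=-0.0068495$ and
\begin{align}
S_2(1)&=605.41-316.01\,\nu, & \mathcal I_2[8S_2-\omega_2+LQ_2]&=0.018828-0.009064\,\nu,\\
S_3(1)&\simeq440.6\,\pi, & \mathcal I_3[8S_3-\omega_3]&\simeq0.0352\,\pi .
\end{align}
Substituting these values in Eq.~\eqref{eq:Texact} yields Eq.~\eqref{eq:T}.

\end{document}
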